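\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm,textheight=22cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\Tnd}{\mathbb T^d_n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\nA}[1]{\|#1\|_{\mathcal A}}

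\title{Edgeworth Expansions of Every Order on Path Space\\ for the Simple Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotic expansion of arbitrary order is proved for smooth functionals of the whole trajectory of the density fluctuations of the simple symmetric exclusion process on the $d$-dimensional discrete torus with mesh $1/n$. The leading term is given by an Ornstein--Uhlenbeck process, the corrections are Gaussian expectations of derivatives of the functional, and the remainder after $m$ terms is $O(n^{-md/2})$. The expansion holds in every dimension, uniformly over all product initial laws, and for the uniform norm on $H^{-M}$-valued paths for every $M>d/2$. The rate and the range of $M$ are optimal. For smooth profiles and large $M$, Gess and Konarovskyi had obtained a Gaussian approximation with error $n^{-\min\{d/2,2\}}$, and a remainder $n^{-d/2}$ after a microscopic correction.

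In the proof, the observed history is continued by the Edgeworth expansion of its own conditional law. The conditional cumulants are controlled in projective tensor norms by a gradient estimate for finitely many particles and an analytic continuation in time.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The hydrodynamic limit of a particle system and the Gaussian fluctuations around it should be the first terms of an expansion in the inverse square root of the number of particles. For sums of independent variables this is the Edgeworth expansion. For a locally interacting system out of equilibrium, observed through a nonlinear functional of its history, even the size of the first neglected term is delicate, because lattice effects and microscopic correlations compete with the central-limit scale.

Gess and Konarovskyi \cite{GK2} recently estimated this first error for the simple symmetric exclusion process (SSEP). In this paper we prove the complete expansion. Its leading term alone attains the central-limit scale $n^{-d/2}$ in all dimensions, and each further term gains another factor $n^{-d/2}$. The initial profile need not be regular, nor separated from $0$ and $1$.

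\subsection{The model and the approximation problem}

Let $d\ge1$, $n\ge3$ and $\Tnd:=(n^{-1}\Z/\Z)^d\subset\Td$. A bond is a pair $b=(x,y)$ with $x\in\Tnd$ and $y=x+e_j/n$ for some $j\le d$. For $\eta\in\{0,1\}^{\Tnd}$, let $\eta^b$ be the configuration with the values at $x$ and $y$ exchanged. The SSEP $(\eta_t)_{t\ge0}$ has generator
\[
\cL f:=\frac{n^2}{2}\sum_b\nabla_bf,\qquad \nabla_bf(\eta):=f(\eta^b)-f(\eta).
\]
We realize it by independent Poisson clocks of rate $n^2/2$ on the bonds. The variables $\eta_0(x)$ are independent, with \emph{arbitrary} means $\rho_0(x)\in[0,1]$, so deterministic configurations are included. With $\rho_t:=\E\eta_t$, the fluctuation field is
\[
\bar\zeta^n_t:=n^{-d/2}\sum_{x\in\Tnd}\bigl(\eta_t(x)-\rho_t(x)\bigr)\delta_x .
\]
A nonzero measure on $\Tnd$ belongs to the Sobolev space $H^{-M}(\Td)$ if and only if $M>d/2$.

Let $\cB:=D([0,T],H^{-M})$ carry the uniform norm and the $\sigma$-algebra generated by evaluations. We write $\cC^r(\cB)$ for the measurable, $r$ times continuously Fr\'echet differentiable functionals with
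\[
\|F\|_r:=\max_{1\le k\le r}\sup_{\gamma\in\cB}\|D^kF(\gamma)\|<\infty .
\]
The class $\mathcal P^3$ of \cite{GK2} is contained in $\cC^3(\cB)$.

Suppose that $\rho_0$ is the restriction of a sufficiently smooth profile and that $M$ is sufficiently large, in particular $M>3d/2+2$. Theorem~1.1 of \cite{GK2} then provides modified Ornstein--Uhlenbeck processes $\xi^{n,\mathrm{GK}}$ with
\begin{equation}\label{eq:GK}
\bigl|\E F(\bar\zeta^n)-\E F(\xi^{n,\mathrm{GK}})\bigr|\le Cn^{-\min\{d/2,2\}}\|F\|_3,\qquad F\in\mathcal P^3 .
\end{equation}
It also gives the remainder $O(n^{-d/2})$ after a correlation correction, which is itself an expectation over trajectories of the full particle system. For $d\ge3$ and nonconstant profiles, the error $n^{-2}$ is attained by quadratic observables \cite[Remark~5.10]{GK2}. Our aim is to pass both thresholds, $n^{-2}$ and $n^{-d/2}$, using only Gaussian expectations and deterministic coefficients.

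\subsection{The Gaussian dynamics and its corrections}

For $b=(x,y)$ put $g_b:=\delta_y-\delta_x$ and
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi_b(t)&:=\E\bigl(\eta_t(x)-\eta_t(y)\bigr)^2\\
&=\rho_t(x)+\rho_t(y)-2\rho_t(x)\rho_t(y)-2\,\mathrm{Cov}\bigl(\eta_t(x),\eta_t(y)\bigr).
\end{aligned}
\end{equation}
The covariance in \eqref{eq:chi} is absent from the noise of $\xi^{n,\mathrm{GK}}$, and \cite{GK2} identifies it as the source of the error $n^{-2}$. We keep it, and define $\xi^n$ by
\begin{align*}
d\xi^n_t&=\tfrac12\Delta_n\xi^n_t\,dt+n^{1-d/2}\sum_b\sqrt{\chi_b(t)/2}\;g_b\,dW_b(t),\\
\xi^n_0&=n^{-d/2}\sum_x\sqrt{\rho_0(x)(1-\rho_0(x))}\;N_x\delta_x .
\end{align*}
Here $\Delta_n$ is the discrete Laplacian with mesh $1/n$, and the Brownian motions $W_b$ and standard normal variables $N_x$ are independent. The field $\bar\zeta^n$ solves the same linear equation, with the same initial covariance and with a martingale of the same mean quadratic variation. Hence $\xi^n$ is the centered Gaussian process with the covariance of $\bar\zeta^n$.

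Let $\zeta^1,\zeta^2,\dots$ be independent copies of $\bar\zeta^n$. The $k$-th cumulant $\kappa_k$ of the trajectory acts on a bounded measurable $k$-linear form $A$ on $\cB$ by
\begin{equation}\label{eq:kappa}
A[\kappa_k]:=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\;\E A\bigl[\zeta^{\pi(1)},\dots,\zeta^{\pi(k)}\bigr].
\end{equation}
The sum runs over the partitions of $\{1,\dots,k\}$, and $\pi(i)$ is the number of the block containing $i$. Tensor products of cumulants act on successive groups of arguments. The derivatives of $F\in\cC^r(\cB)$ are jointly measurable, as limits of difference quotients. We may therefore set $\cE_0(F):=\E F(\xi^n)$ and
\[
\cE_j(F):=\sum_{l=1}^j\frac1{l!}\sum_{\substack{k_1,\dots,k_l\ge3\\k_1+\dots+k_l=j+2l}}
\E\,D^{j+2l}F(\xi^n)\Bigl[\frac{\kappa_{k_1}}{k_1!}\otimes\dots\otimes\frac{\kappa_{k_l}}{k_l!}\Bigr],\qquad j\ge1 .
\]
For instance,
\[
\cE_1(F)=\tfrac16\E D^3F(\xi^n)[\kappa_3],\qquad
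\cE_2(F)=\tfrac1{24}\E D^4F(\xi^n)[\kappa_4]+\tfrac1{72}\E D^6F(\xi^n)[\kappa_3\otimes\kappa_3].
\]
The tensor $\kappa_k$ depends on $n$ but not on $F$. It is computed from the exclusion dynamics of at most $k$ particles by the recursions \eqref{eq:rec} and \eqref{eq:rec0} below.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $d,m\in\N$, $T>0$ and $M>d/2$. There are $r\in\N$ and $C<\infty$, depending only on $d,m,T,M$, such that
\begin{equation}\label{eq:main}
\Bigl|\E F(\bar\zeta^n)-\sum_{j=0}^{m-1}\cE_j(F)\Bigr|\le Cn^{-md/2}\|F\|_r
\end{equation}
for all $n\ge3$, all $\rho_0:\Tnd\to[0,1]$ and all $F\in\cC^r(\cB)$. One can take $r=3m+1$ if $M>d/2+1$, and $r=3$ if $m=1$ and $M>d+1$. Moreover, for each $k\ge2$,
\begin{equation}\label{eq:cum}
|A[\kappa_k]|\le C_{d,k,T,M}\,n^{-(k-2)d/2}\|A\|,
\end{equation}
so that $\cE_j(F)=O(n^{-jd/2}\|F\|_{3j})$ for $j\ge1$.
\end{thm}

For smooth profiles one can also expand around a continuum equation of the type introduced in \cite{GK2}. Let $\rho_0$ be the restriction of $\varrho_*:\Td\to[0,1]$. For $x\in\Td$, let $\chi_j(t,x)$ be the value of $\chi_{(0,e_j/n)}(t)$ for the initial profile $\varrho_*(x+\cdot)$. With the operators
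\[
\tilde\Delta_n:=2\sum_{j=1}^d\sum_{k=1}^{m_\Delta}\frac{n^{2-2k}}{(2k)!}\partial_j^{2k},\qquad
\tilde\partial_{n,j}:=\sum_{k=1}^{m_\partial}\frac{n^{1-k}}{k!}\partial_j^k
\]
of \cite{GK2}, where $m_\Delta$ is odd, consider
\[
\partial_t\tilde\xi^n_t=\frac12\tilde\Delta_n\tilde\xi^n_t+\frac1{\sqrt2}\sum_{j=1}^d\tilde\partial_{n,j}^{\,*}\Bigl(\sqrt{\chi_j(t,\cdot)}\,\dot W_j\Bigr).
\]
The $\dot W_j$ are independent space--time white noises, and $\tilde\xi^n_0$ is an independent white noise with variance density $\varrho_*(1-\varrho_*)$.

\begin{cor}\label{cor:spde}
Let $\ell\ge md/2$ be an integer, $\varrho_*\in C^\ell(\Td;[0,1])$, $\min\{2m_\Delta,m_\partial\}\ge\ell$ and $M>d/2+2m_\Delta+m_\partial+3$. Then \eqref{eq:main} holds with $\tilde\xi^n$ in place of $\xi^n$ in every $\cE_j$, with $r=3m+1$, and with $r=3$ if $m=1$. The constant depends in addition on $m_\Delta$, $m_\partial$ and $\|\varrho_*\|_{C^\ell}$.
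\end{cor}

For $m=1$ the corollary replaces the rate in \eqref{eq:GK} by $n^{-d/2}$ in every dimension, for the same functionals. Proposition~\ref{prop:sharp} shows that no Gaussian process does better in general, and that the rate in \eqref{eq:main} is exact for every $m$. We do not determine the least admissible $r$. It is at least $m$, and for $M\le d/2+1$ our proof gives a value much larger than $3m+1$.

\subsection{A comparison along conditional cumulants}

In \cite{GK2}, the path observed up to time $s$ is continued by Gaussian dynamics with deterministic coefficients, and the drift in $s$ of the resulting functional is estimated. We keep this scheme, but continue the path by the Edgeworth expansion built from its \emph{conditional} cumulants. By the tower property, this continuation is a martingale up to order $n^{-md/2}$, provided that one exchange alters the $k$-th conditional cumulant by $O(n^{-kd/2-1})$.

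The derivatives of $F$ are arbitrary multilinear forms, so this bound is needed in the projective tensor norm of path space. Bounds against products of test functions do not suffice. We use that the conditional cumulants are polynomials of bounded degree in the current configuration. An $\ell^1$ gradient estimate for finitely many particles controls the sum of their sensitivities over all bonds. Since they do not depend on the initial law, translation invariance turns this into a bound for each bond.

For $M\le d/2+1$ a single exchange is too large for this argument. There we prove \eqref{eq:cum} by continuing the cumulants analytically in the observation times, and we remove the high spatial frequencies by extrapolation.

\subsection{Related work}

The nonequilibrium central limit theorem for the SSEP in general dimension is due to Ravishankar \cite{Rav}. For other exclusion processes in $d\le3$, see \cite{JM,LS}. The closest results to ours are the fixed-time rate $n^{-\min\{d/2,1\}}$ of \cite{GK1} and the path-space theorem of \cite{GK2} described above. Pointwise estimates of correlation functions appear in \cite{FPSV,Lan,EFX,XZ}, and F\'eray \cite{Fer} bounds cumulants in the stationary state of the open one-dimensional system. We do not use these estimates.

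High-order weak approximations are known for independent and weakly interacting diffusions observed at finitely many times \cite{CST,CF,CFIR}. Expansions for smooth functionals of sums of independent variables, including Banach-valued ones, were developed by G\"otze \cite{Got} and Barbour \cite{Bar86,Bar90}, among others, and the form of $\cE_j$ is the classical one.

The algebraic identity behind our continuation is the law of total cumulance \cite{Bri}. For its martingale forms see Mykland \cite{Myk}, Lacoin, Rhodes and Vargas \cite{LRV}, and Friz, Gatheral and Radoi\v ci\'c \cite{FGR}. The recursion \eqref{eq:rec} is of this type.

\paragraph{Organization of the paper.}
Section~\ref{sec:notation} fixes the norms. Section~\ref{sec:cum} contains the estimates on conditional cumulants, and Section~\ref{sec:cont} a general expansion along a filtration. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, its corollary and the lower bounds.

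\section{Notation and preliminaries}\label{sec:notation}

Throughout, $\eps:=n^{-d/2}$. Constants $C$ do not depend on $n$, on $\rho_0$ or on the time grids used below.

\subsection{Lattice Sobolev norms}

We identify a function $v$ on $\Tnd$ with the measure $\sum_xv(x)\delta_x$, so that $\bar\zeta^n=\eps(\eta-\rho)$. For $M>d/2$, let $E_M$ be the space of these measures with the $H^{-M}$ norm $|\cdot|_M$. Put $\inn\omega:=(1+|\omega|^2)^{1/2}$. The Fourier coefficients $\hat v$ are $n$-periodic, so
\[
|v|_M^2=\sum_{\omega\in\Z^d\cap(-n/2,n/2]^d}w_M(\omega)|\hat v(\omega)|^2,\qquad
w_M(\omega):=\sum_{l\in\Z^d}\inn{\omega+nl}^{-2M}\asymp\inn\omega^{-2M}.
\]
On this set of frequencies, $S_z:=e^{z\Delta_n/2}$ multiplies $\hat v(\omega)$ by $e^{-z\lambda_\omega}$, where $\lambda_\omega\asymp|\omega|^2$. It is a contraction for $\operatorname{Re}z\ge0$. We have $|\delta_x|_M\le C$. Since $|\hat g_b(\omega)|\le2\pi|\omega|/n$, also
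\begin{equation}\label{eq:gb}
|g_b|_M\le C/n\qquad\text{if }M>d/2+1 .
\end{equation}

\begin{lem}\label{lem:heat}
Let $0<4\beta<\min\{1,M-d/2\}$. For $t,h>0$ and $\operatorname{Re}z\ge t/2$,
\begin{gather*}
|S_zg_b|_M\le Cn^{-1}t^{-1/2+2\beta},\qquad
|(S_{t+h}-S_t)g_b|_M\le Cn^{-1}h^\beta t^{-1/2+\beta},\\
|S_h\delta_x-\delta_x|_M\le Ch^\beta .
\end{gather*}
\end{lem}

\begin{proof}
Use $1-e^{-h\lambda_\omega}\le Ch^\beta|\omega|^{2\beta}$ and $|\omega|^ae^{-t\lambda_\omega/2}\le Ct^{-a/2}$ for $a=1-4\beta$ and $a=1-2\beta$. Each Fourier coefficient is then at most $\inn\omega^{4\beta}$ times the claimed bound, and $\sum_\omega\inn\omega^{8\beta-2M}<\infty$.
\end{proof}

\subsection{Tensors and cumulants}

Let $\cX$ be a finite-dimensional normed space. We give $\cX^{\otimes k}$ the projective norm, which is dual to the operator norm of $k$-linear forms. Tensor products of contractions are contractions. Passing to complex scalars changes these norms only by factors depending on $k$.

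The symmetric tensors form a commutative graded algebra under the symmetrized product, and $\|ab\|\le\|a\|\|b\|$. For a bounded random vector $Y$ in $\cX$, define symmetric $k$-tensors $c_k(Y)$ by the identity of formal power series
\[
\E e^{\lambda Y}=\exp\sum_{k\ge1}\lambda^kc_k(Y).
\]
Thus $k!\,c_k(Y)$ is the $k$-th cumulant, and it is given by the formula in \eqref{eq:kappa}. We write $c_k(Y\mid\cG)$ for the conditional version.

\subsection{Polynomials on the configuration space}

A function on $\{0,1\}^{\Tnd}$ with values in a normed space has a unique expansion $f=\sum_{A\subset\Tnd}f_A\,\eta_A$, where $\eta_A:=\prod_{x\in A}\eta(x)$. Its degree is the largest $|A|$ with $f_A\ne0$. We set
\[
\nA f:=\sum_A\|f_A\|,\qquad \partial_xf:=f|_{\eta(x)=1}-f|_{\eta(x)=0},
\]
so that $\nA{\partial_xf}=\sum_{A\ni x}\|f_A\|$. The norm $\nA\cdot$ dominates the supremum norm. It does not increase when some variables are replaced by numbers in $[0,1]$. Since $\eta_A\eta_B=\eta_{A\cup B}$, tensor-valued functions satisfy
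\begin{equation}\label{eq:algebra}
\nA{fg}\le\nA f\nA g,\qquad \nA{\partial_x(fg)}\le\nA{\partial_xf}\nA g+\nA f\nA{\partial_xg}.
\end{equation}
Finally, $\nabla_b\eta_A=\eta_{A^b}-\eta_A$, where $A^b$ is the image of $A$ under the transposition of the endpoints of $b$. Hence $\nabla_b$ and $P_z:=e^{z\cL}$ do not increase the degree, and
\begin{equation}\label{eq:trivial}
\sum_b\nA{\nabla_bf}\le4dk\nA f\qquad\text{if }\deg f\le k .
\end{equation}

\section{Conditional cumulants of the microscopic dynamics}\label{sec:cum}

In this section we estimate how the conditional law of the trajectory reacts to one exchange and to one initial occupation variable.

\subsection{A gradient estimate}

\begin{lem}\label{lem:grad}
Let $k\in\N$ and $\delta>0$. There are $\alpha\in(0,1/2)$ and $C$ such that, for $0<t\le T$, complex $z$ with $|z-t|\le\alpha t$, and $\deg f\le k$,
\[
\nA{P_zf}\le Ct^{-\delta}\nA f,\qquad \sum_b\nA{\nabla_bP_zf}\le Cn^{-1}t^{-1/2-\delta}\nA f .
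\]
\end{lem}

\begin{proof}
It suffices to take $f=\eta_A$. Let $\Omega$ be the family of subsets of $\Tnd$ with $|A|$ elements, and let $\pi$ be the uniform measure on $\Omega$. Then $P_z\eta_A=\sum_{B\in\Omega}p_z(A,B)\eta_B$, where $p_z$ is the transition matrix of $|A|$ exclusion particles. For $u_z:=|\Omega|\,p_z(A,\cdot)$, the two quantities to be bounded are $\|u_z\|_1$ and $\sum_b\|\nabla_bu_z\|_1$, with norms taken in $L^q(\pi)$.

Liggett's inequality \cite[Proposition~VIII.1.7]{Lig} bounds the probability that all sites of $B$ are occupied by the product of the one-site probabilities. Each of these is at most $Ckn^{-d}t^{-d/2}$, so $\|u_t\|_\infty\le Ct^{-kd/2}$. Since $\|u_t\|_1=1$, we can fix $q\in(1,2)$ so close to $1$ that $\|u_t\|_q\le Ct^{-\delta/2}$.

A symmetric Markov semigroup extends to contractions of $L^q$ in the sector $|\arg z|<\frac\pi2(1-|\frac2q-1|)$; see \cite[Chapter~III, Theorem~1]{Ste}. For small $\alpha$ and $|z-t|\le2\alpha t$, the point $z-t/2$ lies in this sector. Hence
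\begin{equation}\label{eq:uz}
\|u_z\|_1\le\|u_z\|_q\le\|u_{t/2}\|_q\le Ct^{-\delta/2},
\end{equation}
which gives the first claim. Cauchy's estimate yields $\|\partial_tu_t\|_q\le Ct^{-1-\delta/2}$. By H\"older's inequality,
\[
\frac{n^2}4\sum_b\pi\bigl(\nabla_bu_t\,\nabla_b(u_t^{q-1})\bigr)=-\pi\bigl(u_t^{q-1}\partial_tu_t\bigr)\le Ct^{-1-\delta}.
\]
For $v,w\ge0$ we have
\[
(q-1)(v-w)^2\le(v-w)(v^{q-1}-w^{q-1})(v^{2-q}+w^{2-q}).
\]
Each $B\in\Omega$ is changed by at most $2dk$ bonds, and $\pi(u_t^{2-q})\le1$. The Cauchy--Schwarz inequality therefore gives
\[
\sum_b\|\nabla_bu_t\|_1\le Cn^{-1}t^{-1/2-\delta/2}.
\]
For complex $z$, write $P_z=P_{t/2}P_{z-t/2}$ and combine this bound with \eqref{eq:uz}.
\end{proof}

\subsection{Recursions for the conditional cumulants}

Fix finitely many observation times $t_l\in[0,T]$ and put $U:=(\eta_{t_l}-\rho_{t_l})_l$. This vector takes values in a product $\cX$ of copies of $\R^{\Tnd}$. Define
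\[
H_sv:=\bigl(\one_{\{s\le t_l\}}S_{t_l-s}v\bigr)_l\in\cX .
\]
Let $(\cF_s)$ be the natural filtration of the SSEP. The martingale $\E[U\mid\cF_s]$ starts from $H_0(\eta_0-\rho_0)$. When the clock of $b=(x,y)$ rings at time $s$ in the configuration $\eta$, it jumps by
\[
J_{b,1}(s,\eta):=\bigl(\eta(x)-\eta(y)\bigr)H_sg_b .
\]
For $k\ge2$, the Markov property gives $c_k(U\mid\cF_s)=K_k(s,\eta_s)$ with a function $K_k$ that does not depend on $\rho_0$. Put $J_{b,k}:=\nabla_bK_k$, and set
\[
\Psi:=\sum_{k\ge2}\lambda^kK_k,\qquad J_b:=\sum_{k\ge1}\lambda^kJ_{b,k}.
\]
The process $\E[e^{\lambda U}\mid\cF_s]=\exp(\lambda\E[U\mid\cF_s]+\Psi(s,\eta_s))$ is a martingale, whatever the starting configuration. Its drift vanishes, that is,
\[
(\partial_s+\cL)\Psi+\frac{n^2}2\sum_b\bigl(e^{J_b}-1-J_b\bigr)=0
\]
between the observation times. Moreover $\Psi$ is continuous in $s$, and $\Psi(T,\cdot)=0$. Comparing powers of $\lambda$, we obtain
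\begin{equation}\label{eq:rec}
K_k(s)=\int_s^TP_{t-s}R_k(t)\,dt,\qquad
R_k:=\frac{n^2}2\sum_b\sum_{l=2}^k\frac1{l!}\sum_{k_1+\dots+k_l=k}J_{b,k_1}\cdots J_{b,k_l}.
\end{equation}

Next, enumerate the sites as $x_1,\dots,x_N$, where $N=n^d$. For $k\ge1$ let
\[
K_k^i:=c_k\bigl(U\mid\eta_0(x_1),\dots,\eta_0(x_i)\bigr).
\]
Then $K_1^N=H_0(\eta-\rho_0)$, $K_k^N=K_k(0)$ for $k\ge2$, and $K_k^0=c_k(U)$. Write $\log(1-\rho+\rho e^y)=\rho y+\sum_{l\ge2}\phi_l(\rho)y^l$, where the $\phi_l$ are polynomials. Integrating out $\eta_0(x_i)$ gives
\begin{equation}\label{eq:rec0}
\begin{aligned}
K_k^{i-1}&=K_k^i\big|_{\eta(x_i)=\rho_0(x_i)}+R_k^i,\\
R_k^i&:=\sum_{l=2}^k\phi_l(\rho_0(x_i))\sum_{k_1+\dots+k_l=k}\partial_{x_i}K^i_{k_1}\cdots\partial_{x_i}K^i_{k_l}.
\end{aligned}
\end{equation}
We use \eqref{eq:rec0} to define $K^i_k$ on all configurations. By induction, $R_k$, $K_k$, $R_k^i$ and $K_k^i$ have degree at most $k$.

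We shall also run these recursions at \emph{complex speed}. Let $a$ be a complex step function on $[0,T]$ and $z(s,t):=\int_s^ta$. Replace $S_{t_l-s}$ by $S_{z(s,t_l)}$ in $H_s$, and $P_{t-s}\,dt$ by $a(t)P_{z(s,t)}\,dt$ in \eqref{eq:rec}. The resulting tensors are entire functions of the values of $a$. For positive $a$, a time change shows that $K_k^0$ is $c_k(U)$ for the observation times $z(0,t_l)$.

\subsection{Sensitivity estimates}

Give $\cX$ any norm that is invariant under simultaneous lattice translations of the coordinates, and put $\vartheta(s):=\max_b\|H_sg_b\|$.

\begin{prop}\label{prop:sens}
Let $k_0\ge2$, $q\in(1,\infty]$ and $C_0<\infty$. There are $\alpha\in(0,1/2)$ and $C$, depending only on $d,T,k_0,q,C_0$, with the following property. If $|a-1|\le\alpha$ and
\begin{equation}\label{eq:hyp}
\max_x\|H_0\delta_x\|+n^2\bigl\|\vartheta^2+\vartheta^{k_0}\bigr\|_{L^q(0,T)}\le C_0,
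\end{equation}
then, for $2\le k\le k_0$ and all $s$ and $i$,
\[
\nA{K_k(s)}+\nA{K_k^i}\le Cn^d,\qquad
\Bigl\|\max_b\nA{J_{b,k}(\cdot)}\Bigr\|_{L^{2q}(0,T)}\le\frac Cn .
\]
Moreover, $\nA{K_k^i-K_k^{i-1}}\le C$ for $1\le k\le k_0$.
\end{prop}

\begin{proof}
Fix $0<\delta<\frac12-\frac1{2q}$ and take $\alpha$ from Lemma~\ref{lem:grad}. The lemma applies to $z(s,t)$, because $|z(s,t)-(t-s)|\le\alpha(t-s)$.

We first treat the dynamics. Put $\vartheta_k(s):=\max_b\nA{J_{b,k}(s)}$. We show by induction that $n^2\|\vartheta_k^2+\vartheta_k^{k_0}\|_{L^q}\le C$. For $k=1$ this follows from \eqref{eq:hyp}. If it holds for all indices below $k$, then \eqref{eq:algebra} gives $\nA{R_k(t)}\le n^d\sigma(t)$ with $\|\sigma\|_{L^q}\le C$. By Lemma~\ref{lem:grad} and H\"older's inequality,
\begin{align*}
\nA{K_k(s)}&\le Cn^d\int_s^T(t-s)^{-\delta}\sigma(t)\,dt\le Cn^d,\\
\sum_b\nA{J_{b,k}(s)}&\le Cn^{d-1}\int_s^T(t-s)^{-1/2-\delta}\sigma(t)\,dt .
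\end{align*}
The recursion \eqref{eq:rec} commutes with lattice translations, which are isometries of $\cX$. So $\nA{J_{b,k}(s)}$ depends only on the direction of $b$, and
\[
n^d\vartheta_k(s)\le\sum_b\nA{J_{b,k}(s)}.
\]
The kernel $t^{-1/2-\delta}$ lies in $L^p(0,T)$ for $1/p=1-1/(2q)$, so Young's inequality gives $\|\vartheta_k\|_{L^{2q}}\le C/n$. By \eqref{eq:trivial}, also $\vartheta_k\le C$. This closes the induction.

Translation invariance also gives, for $k\ge2$ and every $x$,
\begin{equation}\label{eq:infl}
\nA{\partial_xK_k^N}=n^{-d}\sum_y\nA{\partial_yK_k^N}\le kn^{-d}\nA{K_k^N}\le C .
\end{equation}
For $k=1$ the left-hand side equals $\|H_0\delta_x\|\le C_0$.

We turn to the initial variables. Define
\[
w_k(A):=\|(K_k^N)_A\|+\sum_i\|(R_k^i)_A\|,\qquad I_k:=\max_x\sum_{A\ni x}w_k(A).
\]
By \eqref{eq:rec0}, $K_k^i$ arises from $K_k^N+\sum_{j>i}R_k^j$ on substituting $\rho_0(x_j)$ for $\eta(x_j)$ for all $j>i$. Since $w_k(A)=0$ for $|A|>k$, it follows that
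\[
\nA{\partial_{x_i}K_k^i}\le I_k,\qquad
\sum_i\nA{\partial_x\partial_{x_i}K_k^i}\le\sum_i\sum_{A\ni x,x_i}w_k(A)\le kI_k .
\]
Suppose that $I_{k'}\le C$ for $k'<k$. Then \eqref{eq:algebra} gives $\nA{R_k^i}\le C$ and $\sum_i\nA{\partial_xR_k^i}\le C$. Together with \eqref{eq:infl}, this shows $I_k\le C$. By induction these bounds hold for all $k\le k_0$. Finally,
\[
\nA{K_k^i}\le\nA{K_k^N}+\sum_j\nA{R_k^j},\qquad
K_k^i-K_k^{i-1}=\bigl(\eta(x_i)-\rho_0(x_i)\bigr)\partial_{x_i}K_k^i-R_k^i,
\]
which yields the remaining claims.
\end{proof}

\subsection{Cumulants in the uniform norm}

Let $M>d/2$ and $k\ge2$. For $t\in[0,3kT]^k$, let $\cK(t)\in E_M^{\otimes k}$ be $n^{-d}$ times the joint cumulant of $\eta_{t_1},\dots,\eta_{t_k}$. For ordered times we use the gaps $\tau_l:=t_l-t_{l-1}$, with $t_0:=0$, as coordinates.

\begin{lem}\label{lem:K}
There is $\gamma>0$ such that $\|\cK(t)-\cK(t')\|\le C|t-t'|^\gamma$. Moreover, $\|\tau^\nu\partial_\tau^\nu\cK\|\le C_\nu$ for ordered times and every multi-index $\nu\ge0$.
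\end{lem}

\begin{proof}
We apply Proposition~\ref{prop:sens} with $k_0=k$ and time horizon $3kT$. Take $\beta$ from Lemma~\ref{lem:heat} and put
\[
w(s):=\sum_l\one_{\{s<t_l\}}(t_l-s)^{-1/2+\beta},
\]
where the sum runs over the observation times. Then $\|w^2\|_{L^q}\le C$ for some $q>1$.

For the second claim, observe at $t_1\le\dots\le t_k$, give $\cX$ the norm $\max_l|v_l|_M$, and let $a$ be constant between consecutive times. Lemma~\ref{lem:heat} gives $\vartheta\le C\min\{1,w/n\}$, so \eqref{eq:hyp} holds. The tensor $\cK$ is the image of $k!\,n^{-d}K_k^0$ under a tensor product of coordinate projections. It therefore extends holomorphically to $|\tau_l'-\tau_l|\le\alpha\tau_l$, with norm at most $C$. Cauchy's estimates give the claim.

For the first claim it suffices to change $t_1$ into $t_1+h$. Take $a=1$ and add the observation time $t_1+h$, with coordinate $v'$. Use the norm
\[
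\max\bigl\{|v_1|_M,\dots,|v_k|_M,\ h^{-\beta/k}|v'-v_1|_M\bigr\}.
\]
By Lemma~\ref{lem:heat}, $\|H_0\delta_x\|\le C$, and the vector $H_sg_b$ satisfies $|v'-v_1|_M\le C\min\{1,h^\beta w(s)/n\}$. Hence $\vartheta^2+\vartheta^k\le Cw^2/n^2$, and \eqref{eq:hyp} holds again. Projecting $K_k^0$ in its first factor by the contraction $v\mapsto h^{-\beta/k}(v'-v_1)$ gives the claim with $\gamma=\beta/k$.
\end{proof}

Let $\G_j:=T2^{-j}\Z\cap[0,T]$, and let $\cX_j$ be the space of maps $\G_j\to E_M$ with the maximum norm. We identify $\cX_j^{\otimes k}$ with the maps $\G_j^k\to E_M^{\otimes k}$.

\begin{prop}\label{prop:proj}
For every $M>d/2$, the restriction of $\cK$ to $\G_j^k$ has norm at most $C$ in $\cX_j^{\otimes k}$, uniformly in $j$.
\end{prop}

\begin{proof}
For $j=0$ this follows from $\|\cK\|\le C$. Put $h:=T2^{-j}$. Rounding times down to $\G_j$ embeds $\cX_j$ isometrically in $\cX_{j+1}$. Split $\G_{j+1}^k$ into $2^k$ product sets according to the parities $e\in\{0,1\}^k$ of the coordinates. Passing from $j$ to $j+1$ then increases the norm by at most the sum of the norms in $\cX_j^{\otimes k}$ of
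\[
f_e(t):=\cK(t+eh/2)-\cK(t),\qquad t\in\G_j^k .
\]
We show that these norms are at most $C(j+1)^kh^{\gamma/2}$, which is summable in $j$.

Partition $\G_j^k$ according to the permutation that sorts the triples $(t_l,e_l,l)$ lexicographically, and according to the set $I$ of nonzero gaps of the sorted times. There are at most $2^kk!$ parts. Each nonempty part is described exactly by the conditions $\tau_l\ge h$ for $l\in I$ and $\tau_l=0$ for $l\notin I$. The same permutation sorts $t+eh/2$. The gaps of this point are $\tau_l+\sigma_lh/2\ge0$, where $\sigma_l\in\{-1,0,1\}$ is constant on the part.

Choose a smooth $\psi$, supported in $[3/4,2]$, with $\sum_{p=0}^j\psi(2^{-p}x)=1$ for all $j$ and $1\le x\le2^j$. Insert this partition of unity in $\tau_l/h$ for each $l\in I$. The product of $f_e$ with the indicator of the part becomes a sum of at most $(j+1)^k$ functions on $\G_j^k$ of the form
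\[
G(y)\prod_{l\notin I}\one_{\{\tau_l=0\}},\qquad y_l:=\frac{\tau_l}{2^{p_l}h}\quad(l\in I).
\]
Here $G$ is $\prod_{l\in I}\psi(y_l)$ times the difference $f_e$, regarded as a function of the real variables $y_l$. On its support, $\tau_l$ and $\tau_l+\sigma_lh/2$ are at least $2^{p_l}h/4$ for $l\in I$, and all times are at most $3kT$. By Lemma~\ref{lem:K}, $\|G\|\le Ch^\gamma$ and every derivative of $G$ is bounded by a constant. The Fourier transform of $G$ therefore satisfies
\[
\|\hat G(\omega)\|\le C\min\{h^\gamma,\inn\omega^{-2k-2}\}\le Ch^{\gamma/2}\inn\omega^{-k-1}.
\]
On the grid, $\one_{\{\tau_l=0\}}=\int_0^1e^{2\pi i\omega\tau_l/h}d\omega$. The gaps are linear in $t$. By Fourier inversion, each of our functions is thus a superposition of functions $B\prod_le^{i\omega_lt_l}$ with $B\in E_M^{\otimes k}$, and the total weight of the $\|B\|$ is at most $Ch^{\gamma/2}$. Such a function is the image of $B$ under a tensor product of isometries $E_M\to\cX_j$, so its norm is at most $\|B\|$. This proves the bound.
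\end{proof}

\begin{lem}\label{lem:mom}
For $M>d/2$, $\delta>0$ and $p\ge1$,
\[
\E\sup_{t\le T}|\bar\zeta^n_t|_M^p+\E\sup_{t\le T}|\xi^n_t|_M^p\le Cn^{\delta p}.
\]
\end{lem}

\begin{proof}
For even $p$, the function $|v|_M^p$ is the diagonal of a $p$-linear form of norm one. The field is centered, and its $k$-th cumulant at a fixed time has norm $O(\eps^{k-2})$ by Lemma~\ref{lem:K}. Hence both processes have bounded moments at each fixed time.

Divide $[0,T]$ into $n^{d+2}$ equal intervals. In each of them the number of rings is Poisson with bounded mean, each ring changes $\bar\zeta^n$ by at most $C$, and $|\partial_t\rho_t|_M\le Cn^{d+2}$. For $\xi^n$, the drift operator has norm at most $Cn^2$, and the noise has quadratic variation at most $Cn^2$ per unit time. So the supremum over one interval has bounded moments for both processes. Summing over the intervals bounds the left-hand side by $C_pn^{d+2}$. Take $p$ large and use Jensen's inequality.
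\end{proof}

\section{The Edgeworth continuation}\label{sec:cont}

This section does not use the particle system. Let $\cX$ be a finite-dimensional normed space, and let $F\in C^{3m+1}(\cX)$ satisfy $\|F\|_{3m+1}<\infty$. Let $c=(c_k)_{k\ge1}$ be symmetric tensors with $c_2$ positive semidefinite, and let $Z_c$ be Gaussian with mean $c_1$ and covariance $2c_2$. For a $k$-tensor $a$ put
\[
\inn a_c:=\E D^kF(Z_c)[a],
\]
and extend this linearly. Define $Q_j(c)$ and $\Phi(c)$ by
\[
\sum_{j\ge0}\lambda^jQ_j(c):=\exp\sum_{k\ge3}\lambda^{k-2}c_k,\qquad \Phi(c):=\sum_{j=0}^{m-1}\inn{Q_j(c)}_c .
\]
The components of $Q_j(c)$ have tensor degree at most $3j$. For $c=c(Y)$, the number $\Phi(c)$ is the Edgeworth expansion of $\E F(Y)$ with $m$ terms.

\begin{prop}\label{prop:cont}
Let $\cG_0\subset\dots\subset\cG_L$ be $\sigma$-algebras with $\cG_0$ trivial, let $Y$ be bounded and $\cG_L$-measurable, and put $c^i:=c(Y\mid\cG_i)$. Suppose that, for some $\eps\in(0,1]$ and random variables $\theta_i\ge0$,
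\[
\|c_k^i\|\le C_0\eps^{k-2}\quad(3\le k\le m+1),\qquad
\|c_k^i-c_k^{i-1}\|\le\eps^k\theta_i\quad(1\le k\le m+1).
\]
Then, with $C$ depending only on $m$ and $C_0$,
\[
|\E F(Y)-\Phi(c^0)|\le C\eps^{m+2}\|F\|_{3m+1}\sum_{i=1}^L\E\bigl(\theta_i^2+\theta_i^{m+2}\bigr).
\]
\end{prop}

\begin{proof}
Since $\Phi(c^L)=F(Y)$, it suffices to estimate one step. Write $c:=c^{i-1}$, $e:=c^i-c^{i-1}$ and $\theta:=\theta_i$. Let $B_w$ be the coefficient of $\lambda^w$ in $\exp\sum_{k\ge1}\lambda^ke_k$. The tower property for $e^{\lambda Y}$ says that this exponential has conditional expectation $1$. Hence
\begin{equation}\label{eq:tower}
\E[B_w\mid\cG_{i-1}]=0,\qquad w\ge1 .
\end{equation}
We claim that
\begin{equation}\label{eq:step}
\Bigl|\Phi(c+e)-\sum_{j=0}^{m-1}\sum_{w=0}^{m+1-j}\inn{Q_j(c)B_w}_c\Bigr|\le C\eps^{m+2}\bigl(\theta^2+\theta^{m+2}\bigr)\|F\|_{3m+1}.
\end{equation}
The terms with $w=0$ add up to $\Phi(c)$, and the others have mean zero by \eqref{eq:tower}. So \eqref{eq:step} implies the proposition.

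A monomial $e^\mu=\prod_ke_k^{\mu_k}$ has $|\mu|$ factors and degree $w(\mu):=\sum_kk\mu_k$. Since the components of $Q_j(c)$ have norm $O(\eps^j)$,
\[
|\inn{Q_j(c)e^\mu}_{c+te}|\le C\eps^{j+w(\mu)}\theta^{|\mu|}\|F\|_{3j+w(\mu)},\qquad 0\le t\le1,\ \mu\ne0.
\]
Such a term is bounded by the right-hand side of \eqref{eq:step} if
\begin{equation}\label{eq:negl}
w(\mu)\ge m+2-j,\qquad 2\le|\mu|\le m+2,\qquad 3j+w(\mu)\le3m+1 .
\end{equation}

By the definition of $Q_j$,
\[
\Phi(c+e)=\sum_{j=0}^{m-1}\sum_\mu\frac1{\mu!}\inn{Q_j(c)e^\mu}_{c+e},
\]
where $\mu=(\mu_k)_{k\ge3}$ satisfies $\sum_k(k-2)\mu_k\le m-1-j$. Every $\mu=(\mu_k)_{k\ge3}$ with $w(\mu)\le m+1-j$ occurs in this sum. Every other $\mu$ that occurs has $2\le|\mu|\le m-1$ and $w(\mu)\le3(m-1-j)$, so it satisfies \eqref{eq:negl}.

To the terms with $w(\mu)\le m+1-j$ we apply the Gaussian interpolation formula
\[
\inn a_{c+te}=\inn a_c+\int_0^t\inn{a\,e_1+a\,e_2}_{c+t'e}\,dt' .
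\]
It follows from Gaussian integration by parts, since $c_2+te_2$ is a convex combination of positive semidefinite tensors. We apply it again to each new monomial, and stop as soon as the degree exceeds $m+1-j$.

A monomial at which we stop has degree at least $3$, while its last factor has degree at most $2$. It therefore has between $2$ and $m+2$ factors, and degree at most $m+3-j$. Since $3j+m+3-j\le3m+1$, it satisfies \eqref{eq:negl}. All other monomials are evaluated at $c$. A given sequence of $l$ new factors carries the weight $1/l!$, so $e_1^{\mu_1}e_2^{\mu_2}$ has total weight $1/(\mu_1!\mu_2!)$. These terms form exactly the double sum in \eqref{eq:step}.
\end{proof}

\section{The expansion on path space}\label{sec:proof}

We now combine Sections~\ref{sec:cum} and~\ref{sec:cont}. We then pass to the continuum equation and discuss optimality.

\subsection{Proof of Theorem \ref{thm:main}}

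\subsubsection{Reduction to time grids}

Let $Y$ and $Z$ be the restrictions of $\bar\zeta^n$ and $\xi^n$ to a dyadic grid $\G_p=\{t_0,\dots,t_L\}$. We claim that it suffices to prove \eqref{eq:main} and \eqref{eq:cum} for $Y$, for functions and forms on $\cX_p$, with constants independent of $p$. Some care is needed, because step approximations on a deterministic grid do not converge uniformly to a path with jumps.

Given $\sigma_l\in(t_{l-1},t_l)$ and $\sigma_0:=0$, let $\iota_\sigma v$ be the path equal to $v(t_l)$ on $[\sigma_l,\sigma_{l+1})$ and to $v(T)$ on $[\sigma_L,T]$. The map $\iota_\sigma:\cX_p\to\cB$ is a linear isometry. Consider the finitely many independent copies of the SSEP that enter \eqref{eq:main} and \eqref{eq:cum}, and an independent $\xi^n$. If $(t_{l-1},t_l)$ contains exactly one ring of all these copies together, let $\sigma_l$ be its time. Otherwise draw $\sigma_l$ uniformly and independently.

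Condition on the initial configurations and on the ordered list of clocks that ring in each interval. These data determine all values on the grid, and given them the $\sigma_l$ are independent and uniform. So $\sigma$ is independent of the sampled vectors. We may therefore apply the grid estimates to $F\circ\iota_\sigma$ and $A\circ\iota_\sigma^{\otimes k}$ for fixed $\sigma$, and then average over $\sigma$.

As $p\to\infty$, almost surely every interval eventually contains at most one ring. Since $\rho$ and $\xi^n$ are continuous, $\iota_\sigma Y\to\bar\zeta^n$ for each copy and $\iota_\sigma Z\to\xi^n$, both in $\cB$. Dominated convergence gives \eqref{eq:main} and \eqref{eq:cum}.

From now on $\cX=\cX_p$, the function $F$ is defined on $\cX$, and the $\cE_j$ refer to $Y=\eps U$. The $k$-th cumulant of $Y$ is $\eps^{k-2}\cK|_{\G_p^k}$. Thus \eqref{eq:cum} follows from Proposition~\ref{prop:proj}.

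\subsubsection{The case \texorpdfstring{$M>d/2+1$}{M>d/2+1}}\label{sss:smooth}

By \eqref{eq:gb}, $\vartheta\le C/n$. Hence Proposition~\ref{prop:sens} applies with $a=1$, $q=\infty$ and $k_0=m+1$. We use Proposition~\ref{prop:cont} with the filtration that first reveals the $n^d$ initial variables one at a time, and then follows $(\cF_s)$ along a uniform partition of $[0,T]$ with mesh $h$. Throughout this filtration, $\|c_k^i\|\le C\eps^kn^d=C\eps^{k-2}$ for $2\le k\le m+1$.

In the initial steps we can take $\theta_i=C$. In the dynamics, a ring of $b$ changes $c_k(Y\mid\cF_s)$ by $\eps^kJ_{b,k}$, which has norm at most $C\eps^k/n$. Between rings, $c_k(Y\mid\cF_s)$ is Lipschitz in $s$. So we can take
\[
\theta_i=C\nu_i/n+C'h,
\]
where $C'$ may depend on $n$ and the grid but not on $h$. Here $\nu_i$ is the number of rings in the $i$-th interval, a Poisson variable with mean $dn^{d+2}h/2$. For $l\ge2$, the sum of $\E\theta_i^l$ over these intervals tends to $\frac12dTn^{d+2}(C/n)^l$ as $h\to0$. Thus, over all steps,
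\[
\limsup_{h\to0}\sum_i\E\bigl(\theta_i^2+\theta_i^{m+2}\bigr)\le Cn^d=C\eps^{-2}.
\]
Since $\Phi(c^0)=\sum_{j<m}\cE_j(F)$, this proves \eqref{eq:main} with $r=3m+1$.

\subsubsection{The case \texorpdfstring{$M>d/2$}{M>d/2}}

Let $\Pi$ be the orthogonal projection of $E_M$ onto the frequencies $|\omega|\le\Lambda:=n^{d/12}$. Put $\Pi':=1-\Pi$ and $T_z:=\Pi+z\Pi'$, acting on $\cX$ coordinatewise. For $d/2<M'<M$ we have $|\Pi'v|_M\le C\Lambda^{M'-M}|v|_{M'}$. By Lemma~\ref{lem:mom}, there is therefore $c>0$ such that
\begin{equation}\label{eq:high}
\E\|\Pi'Y\|^l+\E\|\Pi'Z\|^l\le C_ln^{-cl},\qquad l\ge0 .
\end{equation}
Choose an integer $J$ with $c(J-3m)\ge md/2$. Since $\eps\Lambda^3=n^{-d/4}$, we can then choose $m'\ge m$ such that
\[
n^J\eps^{m'}\Lambda^{3m'+1}\le\eps^m\qquad\text{for all }n .
\]
Let $r:=J+3m'+1$ and assume $\|F\|_r\le1$.

We extrapolate $z\mapsto F(T_zy)$ from the nodes $0,1/n,\dots,(J-1)/n$ to $z=1$. With the corresponding Lagrange weights $w_l$, which satisfy $|w_l|\le Cn^J$, put
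\[
\tilde F:=\sum_{l=0}^{J-1}w_l\,F\circ T_{l/n}.
\]
For $k\le3m'$ and unit vectors $v_1,\dots,v_k$, consider
\[
g(z):=D^kF(T_zy)[T_zv_1,\dots,T_zv_k].
\]
The number $D^k(F-\tilde F)(y)[v_1,\dots,v_k]$ is the extrapolation error of $g$, and so it is at most $C\sup_{[0,J]}|g^{(J)}|$ in absolute value. At most $k$ of the $J$ derivatives can fall on the vectors $T_zv_i$. Hence
\begin{equation}\label{eq:extrap}
\|D^k(F-\tilde F)(y)\|\le C\sum_{l=\max\{J-k,0\}}^J\|\Pi'y\|^l,\qquad 0\le k\le3m' .
\end{equation}

Lattice frequencies are $O(n)$, so $|T_{l/n}v|_M\le C\Lambda|v|_{M+1}$. With respect to the maximum norm built on $E_{M+1}$, the $k$-th derivative of $\tilde F$ is thus bounded by $Cn^J\Lambda^k$. The $\cE_j$ do not depend on the choice of norm, and $M+1>d/2+1$. Section~\ref{sss:smooth}, applied at order $m'$, gives
\[
\Bigl|\E\tilde F(Y)-\sum_{j<m'}\cE_j(\tilde F)\Bigr|\le C\eps^{m'}n^J\Lambda^{3m'+1}\le C\eps^m .
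\]
We now return to the norm of $\cX$. By \eqref{eq:high}, \eqref{eq:extrap} and Proposition~\ref{prop:proj},
\begin{gather*}
|\E(F-\tilde F)(Y)|\le C\eps^m,\qquad |\cE_j(F-\tilde F)|\le C\eps^m\quad(j<m),\\
|\cE_j(\tilde F)|\le C\eps^j\quad(m\le j<m').
\end{gather*}
Together these estimates prove \eqref{eq:main}.

\subsubsection{Three derivatives for \texorpdfstring{$m=1$}{m=1}}

Let $M>d+1$ and $\|F\|_3\le1$. Here we use the Gaussian continuation of \cite{GK2}, with the coefficients \eqref{eq:chi}. Let $Z^s$ be centered Gaussian with covariance
\[
\frac{\eps^2n^2}2\int_s^T\sum_b\chi_b(t)(H_tg_b)^{\otimes2}dt .
\]
Put $V_s(y):=\E F(y+Z^s)$ and $Y_s:=\E[Y\mid\cF_s]$, and write $q_b:=(\eta_s(x)-\eta_s(y))^2$ for $b=(x,y)$. Dynkin's formula and Taylor's theorem give
\[
\E F(Y)-\E V_0(Y_0)=\frac{\eps^2}4\int_0^T\E\,A_s\Bigl[\sum_b\bigl(q_b-\chi_b(s)\bigr)(ng_b)^{\otimes2}\Bigr]ds+O(\eps/n),
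\]
where $A_s:=D^2V_s(Y_s)[H_s\cdot,H_s\cdot]$ has norm at most $1$ on $E_M$. Choose $M'$ with $d/2+1<M'<M-d/2$. The embedding $E_{M'}\to E_M$ has bounded Hilbert--Schmidt norm, and hence so does $A_s$ on $E_{M'}$. By \eqref{eq:gb}, the integrand is at most $C(\sum_{b,b'}|\mathrm{Cov}(q_b,q_{b'})|)^{1/2}$ in absolute value.

The law of $\eta_s$ is strongly Rayleigh \cite[Section~5]{BBL}, so it has the stochastic covering property \cite[Proposition~2.2]{PP}: two conditionings on the same sites that differ in one value can be coupled so as to differ in at most one further site. Conditioning on the endpoints of $b$ one after the other, we can couple the conditioned law with the unconditioned one at Hamming distance at most $4$. Therefore $\sum_{b'}|\mathrm{Cov}(q_b,q_{b'})|\le8d$, and
\[
|\E F(Y)-\E V_0(Y_0)|\le C\eps^2n^{d/2}+C\eps/n\le C\eps .
\]
Finally, $Y_0$ is a sum of $n^d$ independent centered vectors $\eps(\eta_0(x)-\rho_0(x))H_0\delta_x$. Lindeberg's replacement gives $|\E V_0(Y_0)-\E F(Z)|\le Cn^d\eps^3=C\eps$. This completes the proof of Theorem~\ref{thm:main}. \qed

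\subsection{Proof of Corollary \ref{cor:spde}}

The assumptions imply $M>d+1$. The expansion in \eqref{eq:main} has the form $\E G(\xi^n)$, where $G$ involves at most $3m-3$ derivatives of $F$. By \eqref{eq:cum}, $\|G\|_2\le C\|F\|_r$. Both Gaussian processes are continuous, so we may replace them by their restrictions $Z$ and $\tilde Z$ to a fine grid. By Gaussian interpolation, it suffices to show
\begin{equation}\label{eq:covdiff}
|\E A[Z,Z]-\E A[\tilde Z,\tilde Z]|\le Cn^{-\ell}\|A\|
\end{equation}
for bilinear forms $A$ on $H^{-M}$-valued grid functions with the maximum norm.

Regard $S_t$ as a Fourier multiplier on $\Td$. For $x\in\Td$ put
\[
h_{s,x,j}:=nH_s(\delta_{x+e_j/n}-\delta_x),\qquad
\tilde h_{s,x,j}:=\bigl(\one_{\{s\le t_l\}}e^{(t_l-s)\tilde\Delta_n/2}\tilde\partial_{n,j}^{\,*}\delta_x\bigr)_l .
\]
The contributions of the driving noises to the two expectations in \eqref{eq:covdiff} are
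\begin{gather*}
\frac12\sum_j\int_0^Tn^{-d}\sum_{x\in\Tnd}\chi_j(s,x)A[h_{s,x,j},h_{s,x,j}]\,ds,\\
\frac12\sum_j\int_0^T\int_{\Td}\chi_j(s,x)A[\tilde h_{s,x,j},\tilde h_{s,x,j}]\,dx\,ds .
\end{gather*}
The symbols of both Laplacians are nonpositive, since $m_\Delta$ is odd. By Taylor's theorem they differ by at most $Cn^{-2m_\Delta}|\omega|^{2m_\Delta+2}$ on $\Z^d$. The symbols of the two derivatives differ by at most $Cn^{-m_\partial}|\omega|^{m_\partial+1}$. By the choice of $M$, we get $\|h_{s,x,j}-\tilde h_{s,x,j}\|\le Cn^{-\ell}$, and $x\mapsto h_{s,x,j}$ has bounded $C^\ell$ norm.

Applying $P_s$ to $(\eta(0)-\eta(e_j/n))^2$ shows that
\[
\chi_j(s,x)=\sum_{|B|\le2}a_B\prod_{y\in B}\varrho_*(x+y),\qquad \sum_B|a_B|\le4,
\]
with $a_B$ independent of $x$. So $\chi_j(s,\cdot)$ also has bounded $C^\ell$ norm. The lattice average of a $C^\ell$ function on $\Td$ differs from its integral by $O(n^{-\ell})$ times its norm \cite[Lemma~2.2]{GK2}. The two contributions therefore differ by $O(n^{-\ell}\|A\|)$. The initial fields are compared in the same way, using $H_0\delta_x$ and $\varrho_*(1-\varrho_*)$. This proves \eqref{eq:covdiff}. \qed

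\subsection{Estimates from below}

\begin{prop}\label{prop:sharp}
Let $\rho_0\equiv\rho\in(0,1)\setminus\{1/2\}$ and $M>d/2$.
\begin{enumerate}
\item[(i)] For every $m$ there is $F\in\bigcap_r\cC^r(\cB)$ for which the left-hand side of \eqref{eq:main} is at least $cn^{-md/2}$ for large $n$.
\item[(ii)] For every $r$ and every sequence of Gaussian processes $G^n$ in $\cB$, one has $\sup_{\|F\|_r\le1}|\E F(\bar\zeta^n)-\E F(G^n)|\ge cn^{-d/2}$ for large $n$.
\item[(iii)] Estimate \eqref{eq:main} fails for $r<m$, even for infinitely differentiable $F$.
\end{enumerate}
\end{prop}

\begin{proof}
The variable $\inn{\bar\zeta^n_0,1}$ has cumulants $\eps^{k-2}b_k$ for $k\ge2$, where $b_2=\rho(1-\rho)$ and $b_3=b_2(1-2\rho)\ne0$. We use the real and imaginary parts of $F_\lambda(\gamma):=e^{i\lambda\inn{\gamma_0,1}}$.

(i) We have $\cE_m(F_\lambda)=\eps^mp_m(i\lambda)e^{-b_2\lambda^2/2}$. The polynomial $p_m$ does not depend on $n$ and has leading coefficient $(b_3/6)^m/m!$. Choose $\lambda$ with $p_m(i\lambda)\ne0$ and apply \eqref{eq:main} at order $m+1$.

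(ii) Every Gaussian characteristic function $\varphi$ satisfies $\operatorname{Im}\bigl(\varphi(2)\overline{\varphi(1)}^2\bigr)=0$. For $\varphi(\lambda)=\E F_\lambda(\bar\zeta^n)$, this imaginary part equals $-\eps b_3e^{-3b_2}+O(\eps^2)$. So the two characteristic functions differ by at least $c\eps$ at $\lambda=1$ or at $\lambda=2$.

(iii) Let $F(\gamma):=\eps^r\cos\bigl(2\pi(\inn{\gamma_0,1}/\eps+n^d\rho)\bigr)$. Then $\|F\|_r\le(2\pi)^r$, and $F(\bar\zeta^n)=\eps^r$ because the number of particles is an integer. Each $\cE_j(F)$ is bounded by a power of $n$ times $e^{-2\pi^2b_2n^d}$. The left-hand side of \eqref{eq:main} is therefore asymptotic to $\eps^r$.
\end{proof}

\end{document}
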